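\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\eref#1{$(\ref{#1})$}
\def\sref#1{\S$\ref{#1}$}
\def\lref#1{Lemma~$\ref{#1}$}
\def\tref#1{Theorem~$\ref{#1}$}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\inc{\hookrightarrow}

\title{Associative Triples in Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A triple $(x,y,z)$ of elements of a quasigroup is associative if $(xy)z=x(yz)$. A quasigroup of order $n$ has between $n$ and $n^3$ associative triples, and the numbers that occur form the associativity spectrum of $n$, which was studied by Je\v{z}ek and Kepka in 1990. We prove that the spectrum contains every integer from $n$ up to $n^3-(8+o(1))n^{3/2}$, and that the constant $8$ is best possible. We also locate the gaps above that point, and show that the spectrum has $n^3-(16/3+o(1))n^{3/2}$ elements. As a consequence, every rational $q\in(0,1]$ is the proportion of associative triples in some quasigroup, and for each $q$ we find the orders of such quasigroups, up to finitely many exceptions.
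\end{abstract}

\section{Introduction}

A \emph{quasigroup} is a non-empty set $Q$ with a binary operation whose left and right multiplications are all bijections. Our quasigroups are finite, and the \emph{order} of $Q$ is its number of elements. A triple $(x,y,z)\in Q^3$ is \emph{associative} if $(xy)z=x(yz)$. Write $a(Q)$ for the number of associative triples of $Q$. If $Q$ has order $n$ then $a(Q)\leq n^3$, with equality precisely for groups. Kepka~\cite{Kepka} observed that $a(Q)\geq n$, and that if equality holds then $Q$ is idempotent and its only associative triples are the triples $(x,x,x)$. In that case $Q$ is \emph{maximally nonassociative}. The \emph{associativity spectrum} of $n$ is
\[
\A(n)=\{a(Q): Q\text{ is a quasigroup of order }n\}\subseteq\{n,n+1,\ldots,n^3\}.
\]

The problem of describing $\A(n)$ goes back to Je\v{z}ek and Kepka~\cite{JK}, who listed it for $n\leq6$. For general $n$, research has concentrated on its two ends. Near the top, Dr\'apal~\cite{rich} showed that a quasigroup with few non-associative triples is close to a group, and that the second largest element of $\A(n)$ is $n^3-16n+64$ for even $n\geq168$. Dr\'apal and Kepka~\cite{DK} treated quasigroups isotopic to groups, and Szabados~\cite{Szabados} constructed quasigroups of all large orders that are not groups and have only $O(n\log n)$ non-associative triples. Near the bottom, Gro\v{s}ek and Hor\'ak~\cite{GH}, who were motivated by hash functions, conjectured that $n\notin\A(n)$ for $n>1$. Dr\'apal and Valent~\cite{DV} found a counterexample of order $9$, and infinite families followed~\cite{DL,DW,Lisonek}. We know of no earlier result showing that $\A(n)$ contains even a positive proportion of the integers up to $n^3$.

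Much more is known about commutativity. Allsop and Wanless~\cite{AW} found every possible number of commuting pairs in a quasigroup of order $n$. Their method has a coarse part and a fine part. They build a partial quasigroup whose count is only known to be near the target, and then correct the error exactly, by choosing what to paste into a hole. We adapt that idea to associativity and prove the following theorem.

\begin{thm}\label{t:main}
The least integer $k\geq n$ that does not belong to $\A(n)$ is $n^3-(8+o(1))n^{3/2}$. Moreover,
\[
|\A(n)|=n^3-\left(\tfrac{16}{3}+o(1)\right)n^{3/2}.
\]
\end{thm}

Thus, for fixed $\eps>0$ and all large $n$, every integer $k$ with $n\leq k\leq n^3-(8+\eps)n^{3/2}$ is the exact number of associative triples in some quasigroup of order $n$. No assumption is made on the factorisation of $n$. Above this range the spectrum breaks into bands, which our second theorem describes.

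\begin{thm}\label{t:bands}
There is an absolute constant $C$ such that the following hold for each fixed $\eps\in(0,1/2)$ and all large $n$.
\begin{enumerate}[(i)]
\item If $k\in\A(n)$ and $k\geq n^3-9n^{3/2}$, then $k=n^3-4nt+D$ for some integers $t$ and $D$ with $0\leq t\leq3n^{1/2}$ and $0\leq D\leq t^2+Ct^{5/3}$.
\item If $t$ and $D$ are integers with $n^{0.1}\leq t\leq n^{0.9}$ and $\eps t^2\leq D\leq(1-\eps)t^2$, then $n^3-4nt+D\in\A(n)$.
\end{enumerate}
\end{thm}

These two theorems decide whether $k\in\A(n)$ for all but $o(n^{3/2})$ integers $k$. We do not determine the exact edges of the bands. In particular, we do not find the second largest element of $\A(n)$ for odd $n$. Nor have we computed how large $n$ needs to be.

Lycan showed that every rational number in $(0,1]$ is the proportion of commuting pairs in some quasigroup (see~\cite{AW}), and the orders of those quasigroups were found in~\cite{AW}. For a rational $q\in(0,1]$, let $\K(q)$ be the set of orders $n$ of quasigroups $Q$ with $a(Q)/n^3=q$.

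\begin{thm}\label{t:Kq}
Let $q\in(0,1]$ be a rational number with denominator $b$ in lowest terms, and let $k$ be the least positive integer such that $b$ divides $k^3$. Every element of $\K(q)$ is a multiple of $k$, and all but finitely many positive multiples of $k$ belong to $\K(q)$.
\end{thm}

Two difficulties arise that are absent for commuting pairs. An associative triple involves four cells of the Cayley table, so the contents of a hole normally interact with the rest of the quasigroup. Also, near the top of the spectrum we must stay close to a group, and a group of prime order has no useful subgroup to serve as a hole. For most values of $k$ we therefore replace the hole by a small reserved subset of $\Z_n$, which carries a family of Latin trades whose effects fill a long interval. For small values of $k$ we construct a genuine hole that does not interact with its surroundings.

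We set up notation and quote the results that we need in \sref{s:back}. The constructions, and an upper bound on the effect of a trade, are in \sref{s:prelim}. We combine them in \sref{s:main} to prove the three theorems.

\section{Background}\label{s:back}

Let $X$ be a set of size $n$. A function $f:X^3\to\Z$ has three \emph{projections}, each obtained by summing over one coordinate. It is \emph{balanced} if all three are zero. The triples on which $f$ is non-zero are its \emph{entries}. The coordinates of an entry are its \emph{row}, \emph{column} and \emph{symbol}, and the row and column together form its \emph{cell}. We write $V(f)$ for the set of elements of $X$ that occur in some entry of $f$, in any coordinate.

We identify a quasigroup $Q$ on $X$ with the indicator function of $\{(x,y,xy):x,y\in X\}$. The quasigroups on $X$ are then exactly the non-negative functions $X^3\to\Z$ whose projections are all identically $1$. A \emph{trade} in $Q$ is a balanced function $h$ with $Q+h\geq0$. Equivalently, $Q+h$ is a quasigroup. An entry of $h$ is \emph{old} if $h$ takes the value $-1$ there, and \emph{new} if $h$ takes the value $1$. The \emph{size} $|h|$ is the number of old entries, which is the number of cells in which $Q$ and $Q+h$ differ.

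The associative triples of $Q$ correspond to the choices of $x,y,z,u,v,w\in X$ for which
\begin{equation}\label{e:config}
(x,y,u),\qquad(u,z,w),\qquad(y,z,v),\qquad(x,v,w)
\end{equation}
are all entries of $Q$. We refer to these four triples as \emph{positions} $1,2,3,4$. Any two positions share exactly one variable. Define
\[
\Lambda(f_1,f_2,f_3,f_4)=\sum_{x,y,z,u,v,w\in X}f_1(x,y,u)f_2(u,z,w)f_3(y,z,v)f_4(x,v,w),
\]
so that $a(Q)=\Lambda(Q,Q,Q,Q)$. Given a trade $h$ in $Q$ and $I\subseteq\{1,2,3,4\}$, let $\Lambda_I$ be the value of $\Lambda$ with $h$ in the positions in $I$ and $Q$ in the other positions. Then
\begin{equation}\label{e:expand}
a(Q+h)=\sum_I\Lambda_I.
\end{equation}

\begin{lem}\label{l:basic}
Let $h$ and $h'$ be trades in a quasigroup $Q$ of order $n$.
\begin{enumerate}[(i)]
\item $|a(Q+h)-a(Q)|\leq4n|h|$.
\item If $V(h)\cap V(h')=\emptyset$, then $h+h'$ is a trade in $Q$ and $a(Q+h+h')-a(Q+h')=a(Q+h)-a(Q)$.
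\end{enumerate}
\end{lem}

\begin{proof}
Evaluating $(xy)z$ and $x(yz)$ in $Q$ uses the cells $(x,y)$, $(xy,z)$, $(y,z)$ and $(x,yz)$. A given cell plays each of these four roles for exactly $n$ triples. If $h$ changes none of the four cells then it changes neither product, which proves (i). In (ii), the two trades change different cells, so their sum is a trade. When $a(Q+h+h')$ is expanded multilinearly, each term involving both $h$ and $h'$ vanishes, because any two positions share a variable.
\end{proof}

We use two results from the literature on associative triples. The first is due to Dr\'apal~\cite{rich}.

\begin{thm}\label{t:rich}
Let $Q$ be a quasigroup of order $n$, let $s=n^3-a(Q)$, and suppose that $1\leq s<3n^2/32$. Then there is a group on the same set whose table differs from that of $Q$ in fewer than $s/(3n)$ cells.
\end{thm}

The second is due to Dr\'apal and Wanless~\cite{DW}. Part (i) is a special case of their Theorem 1.1, and part (ii) is their example $Q_{4,8}$ from \S4 of that paper.

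\begin{thm}\label{t:DW}
\begin{enumerate}[(i)]
\item If $m>110$ and $m\not\equiv2\bmod4$, then there is a maximally nonassociative quasigroup of order $m$.
\item For $d\in\F_{17}$, let $\psi(d)=4d$ if $d$ is a square and $\psi(d)=8d$ otherwise. Then $x\circ y=x+\psi(y-x)$ defines a maximally nonassociative quasigroup on $\F_{17}$.
\end{enumerate}
\end{thm}

We also need two classical facts. An integer $m$ has $m^{o(1)}$ divisors, and, by a theorem of Gauss, every non-negative integer is a sum of three numbers of the form $\binom k2$.

\section{Preliminary results}\label{s:prelim}

We begin by bounding the effect of a trade in a group. Dr\'apal~\cite{rich} proved such a bound with $2t^2+24t$ on the right hand side. Our constants depend on having the correct coefficient of $t^2$.

\begin{lem}\label{l:upper}
If $h$ is a trade of size $t$ in a group $G$ of order $n$, then
\[
0\leq a(G+h)-(n^3-4nt)\leq t^2+O(t^{5/3}),
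\]
where the implied constant is absolute.
\end{lem}

\begin{proof}
The lower bound follows from \lref{l:basic}(i). For the upper bound we use \eref{e:expand}, where $\Lambda_\emptyset=n^3$. If three of the triples in \eref{e:config} are entries of $G$ then so is the fourth. Hence, when $|I|=1$, each old entry contributes $-n$ to $\Lambda_I$ and each new entry contributes $0$. These four terms total $-4nt$.

Suppose that $|I|\geq3$, and choose three positions in $I$. Between them they involve all six variables, three of which are shared. Each two of the shared variables occupy two specified coordinates of an entry of $h$, so there are at most $t$ possibilities for that pair. By the Cauchy--Schwarz inequality there are at most $t^{3/2}$ possibilities for all three. Two coordinates extend to at most two entries of $h$, so $|\Lambda_I|\leq8t^{3/2}$.

Let $r_i$, $c_i$ and $s_i$ be the numbers of old entries with row $i$, column $i$ and symbol $i$, respectively. The same numbers count the new entries. When $|I|=2$, a pair of entries of $h$ that agree in the shared variable fixes five variables and leaves at most one choice for the sixth. Its contribution is positive only if both entries are old or both are new. Therefore $\sum_{|I|=2}\Lambda_I\leq2\Sigma$, where
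\[
\Sigma=\sum_i(r_i^2+c_i^2+s_i^2+r_ic_i+c_is_i+s_ir_i).
\]
It remains to show that $\Sigma\leq t^2/2+O(t^{5/3})$.

Call a row, column or symbol \emph{heavy} if it lies in at least $t^{2/3}$ old entries. At most $t^{1/3}$ of each kind are heavy. Let $t_r$, $t_c$ and $t_s$ count the new entries with a heavy row, a heavy column and a heavy symbol, respectively, and let $t_0$ count those with no heavy coordinate. Two coordinates determine at most one new entry, so
\[
t_r+t_c+t_s+t_0\leq t+3t^{2/3}.
\]
Let $i$ be a heavy row. For at least $r_i-2t^{1/3}$ of the old entries $(i,y,z)$, neither the column $y$ nor the symbol $z$ is heavy. Each of these has its own new entry $(i',y,z)$ with $i'\neq i$, which either lies in another heavy row or is counted by $t_0$. Thus $r_i-2t^{1/3}\leq t_r-r_i+t_0$, which gives
\begin{equation}\label{e:heavy}
r_i\leq(t_r+t_0)/2+t^{1/3}.
\end{equation}
The analogous bounds hold for heavy columns and symbols. The products in $\Sigma$ that have a factor less than $t^{2/3}$ total $O(t^{5/3})$. In each remaining product, bound the second factor as in \eref{e:heavy} and then sum the first factor. Up to an error of $O(t^{5/3})$, this shows that $2\Sigma$ is at most
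\[
t_r^2+t_c^2+t_s^2+t_rt_c+t_ct_s+t_st_r+2t_0(t_r+t_c+t_s)\leq(t_r+t_c+t_s+t_0)^2\leq t^2+O(t^{5/3}).\qedhere
\]
\end{proof}

Next we compute the effect of certain trades in $\Z_n$ exactly. As in~\cite{AW}, we will get coarse control by permuting rows, so we allow for that now. For a permutation $\alpha$ of $\Z_n$, let $Q_\alpha$ be the quasigroup on $\Z_n$ with operation $(x,y)\mapsto\alpha(x)+y$, and let $m_\alpha(d)=|\{y:\alpha(y)-y=d\}|$. A triple $(x,y,z)$ is associative in $Q_\alpha$ if and only if $u=\alpha(x)+y$ satisfies $\alpha(u)-u=\alpha(y)-y$. Hence (cf.~\cite{DK})
\begin{equation}\label{e:isotope}
a(Q_\alpha)=n\sum_{d\in\Z_n}m_\alpha(d)^2.
\end{equation}

The \emph{displacement} of $(x,y,z)\in\Z_n^3$ is $z-x-y$. For $h:\Z_n^3\to\Z$, let $R_h(i,d)$ be the sum of the values of $h$ on the triples with row $i$ and displacement $d$. Define $C_h(i,d)$ and $S_h(i,d)$ in the same way, using column $i$ and symbol $i$. We regard $R_h$, $C_h$ and $S_h$ as real vectors indexed by $\Z_n^2$, and put
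\[
D(h)=\|R_h\|^2+\|C_h\|^2+\|S_h\|^2+R_h\cdot C_h.
\]
If $h$ is a trade in $\Z_n$, then in each of the three vectors the absolute values of the coordinates sum to $2|h|$. A trade is \emph{clean} if none of its symbols is also one of its rows or columns. Let $W(h)$ consist of $V(h)$ together with all differences $x-x'$, where $x$ and $x'$ are the rows of two (possibly equal) entries of $h$ that have the same symbol.

\begin{lem}\label{l:formula}
Let $h$ be a clean trade in $\Z_n$, and let $\alpha$ be a permutation of $\Z_n$ that fixes $W(h)$ pointwise. Then $h$ is a trade in $Q_\alpha$, and
\[
a(Q_\alpha+h)=a(Q_\alpha)+R_h\cdot\omega_\alpha+D(h),
\]
where
\[
\omega_\alpha(x,d)=n\mathbf{1}_{d=0}+2m_\alpha(d)+\big|\{y\in\Z_n:\alpha(x+y)-\alpha(y)=x+d\}\big|.
\]
In particular, $a(\Z_n+h)=n^3-4n|h|+D(h)$.
\end{lem}

\begin{proof}
The rows of $h$ are the same in $Q_\alpha$ as in $\Z_n$, so $h$ is a trade in $Q_\alpha$. We evaluate \eref{e:expand}. First place an entry of $h$ with displacement $d$ in one position of \eref{e:config}, and count the ways to fill the other positions with entries of $Q_\alpha$.
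\begin{itemize}
\item For $(x,y,u)$, we count the $z$ with $u+z=x+y+z$. There are $n\mathbf{1}_{d=0}$ of them.
\item For $(u,z,w)$, we count the $(x,y)$ with $\alpha(x)+y=u$ and $\alpha(x)+\alpha(y)+z=w$. There is one for each $y$ with $\alpha(y)-y=d$.
\item For $(y,z,v)$, we count the $(x,u)$ with $\alpha(x)+y=u$ and $\alpha(u)+z=\alpha(x)+v$. There is one for each $u$ with $\alpha(u)-u=d$.
\item For $(x,v,w)$, we count the $(y,z)$ with $\alpha(y)+z=v$ and $\alpha(x+y)+z=w$. There is one for each $y$ with $\alpha(x+y)-\alpha(y)=x+d$.
\end{itemize}
So the terms with $|I|=1$ total $R_h\cdot\omega_\alpha$.

Since $h$ is clean, $\Lambda_I=0$ whenever $I$ contains $\{1,2\}$ or $\{3,4\}$. This leaves the sets $\{1,3\}$, $\{1,4\}$, $\{2,3\}$ and $\{2,4\}$. Take entries of $h$ in one of these pairs of positions that agree in the shared variable. They can be completed in at most one way. The conditions for a completion to exist are, respectively,
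\[
u+z=x+v,\qquad v-y=w-u,\qquad u-y=w-v,\qquad\alpha(u-x)+z=v.
\]
In the last case $u-x\in W(h)$, so $\alpha(u-x)=u-x$. Each condition therefore says that the two entries have equal displacement, and the four terms are $C_h\cdot R_h$, $\|R_h\|^2$, $\|C_h\|^2$ and $\|S_h\|^2$. Finally, if $\alpha$ is the identity then $\omega_\alpha(x,d)=4n\mathbf{1}_{d=0}$, so $R_h\cdot\omega_\alpha=-4n|h|$.
\end{proof}

To approach the bound in \lref{l:upper} we need small trades in $\Z_n$ that lie almost entirely in two columns. We get them from Dr\'apal's correspondence between trades and dissections of triangles~\cite{planar}. As in~\cite{CR,Szabados}, the dissection comes from cutting a rectangle into squares. The next lemma, whose proof is in the spirit of~\cite{YK}, supplies the rectangle. From here until the end of the proof of \lref{l:dial}, assume that $n$ is large and put $L=6\lceil n^{0.02}\rceil$.

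\begin{lem}\label{l:euclid}
There is a multiple $p$ of $L$ with $n/4<p<n/2$ for which the quotients in Euclid's algorithm applied to $(n,p)$ have sum $O(n^{0.01}\log n)$.
\end{lem}

\begin{proof}
The algorithm has $O(\log n)$ steps, so it suffices to find $p$ for which no quotient exceeds $n^{0.01}$. Let $r_0=n$, $r_1=p$ and $r_{i-1}=k_ir_i+r_{i+1}$ describe the algorithm. Put $u_1=0$, $u_2=1$ and $u_{i+1}=k_iu_i+u_{i-1}$. By induction, for $i\geq2$,
\[
r_i\equiv(-1)^iu_in\bmod p\qquad\text{and}\qquad u_ir_{i-1}+u_{i-1}r_i=p.
\]
In particular, $k_iu_ir_i\leq p$. Let $Y=n^{0.99}$. As $k_1\leq3$, a quotient exceeding $n^{0.01}$ yields positive integers $u$ and $r$ with $ur\leq Y$ such that $p$, and hence $L$, divides $un\pm r$ for some choice of sign.

Fix the sign, and count the pairs $(u,r)$ with $ur\leq Y$ and $L\mid un\pm r$. For each $u\leq Y^{1/2}$ there are at most $Y/(uL)+1$ choices of $r$. Otherwise $r\leq Y^{1/2}$. We must have $r=gr'$ for an integer $r'$, where $g=\gcd(n,L)$. Given $r'$, the residue of $u$ modulo $L/g$ is determined, so there are at most $Y/(r'L)+1$ choices of $u$. The number of pairs is thus $O(Y\log n/L)$. For each of them, $un\pm r$ is a positive integer no larger than $n^2$, so it has $n^{o(1)}$ divisors. Hence only $o(n/L)$ values of $p$ are excluded, out of at least $n/(4L)-1$.
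\end{proof}

Fix such a $p$. For $h:\Z_n^3\to\Z$, define $\bar h(x,y,z)=h(-x,-y,-z)$. If $h$ is a trade in $\Z_n$ then so is $\bar h$.

\begin{lem}\label{l:trades}
There are non-zero trades $h_1$, $h_2$, $h_3$ and $h_L$ in $\Z_n$ such that
\begin{enumerate}[(i)]
\item $|h_1|=O(n^{0.01}\log n)$, and $|h_\ell|=|h_1|+2\ell-1$ for $\ell\in\{2,3,L\}$,
\item $\|C_{h_L}\|^2\geq4(L-1)^2$,
\item $(C_{h_2}-C_{h_1})\cdot(R_{\bar h_2}-R_{\bar h_1})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $[x,y,z]$ for the indicator function of $(x,y,z)$, read modulo $n$, and put $\langle x,y\rangle=[x,y,x+y]$. Call the lower left and upper right corners of a rectangle \emph{even}, and the other two corners \emph{odd}.

Dissect the rectangle $[0,p]\times[p,n]$ by repeatedly cutting a largest possible square from one end, beginning with the square $[0,p]\times[n-p,n]$. By \lref{l:euclid} we get $O(n^{0.01}\log n)$ squares. Let $P$ consist of the four corners of the rectangle and the endpoints of all the cuts. When a cut is made, its endpoints are interior to sides of the remaining rectangle, whereas all earlier points are corners of that rectangle or lie outside it. So the listed points are distinct, and they remain distinct modulo $n$. Define
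\[
h_1=[0,0,p]+[p,p,p]+\sum\big([x,y,x+y+d]+[x+d,y+d,x+y+d]\big)-\sum_{(x,y)\in P}\langle x,y\rangle,
\]
where the first sum is over the squares $[x,x+d]\times[y,y+d]$ of the dissection.

We check that $h_1$ is balanced. The summand for a square has the same row-column projection as the sum of $\langle\cdot,\cdot\rangle$ over the even corners of that square. Its other two projections agree with those of the sum over the odd corners. The function $[0,0,p]+[p,p,p]$ is related in the same way to the corners of the original rectangle, but with even and odd interchanged. Each endpoint of a cut is an even corner of one of the two resulting pieces and an odd corner of the other. So every point of $P$ is accounted for exactly once in each projection, as required. The positive terms of $h_1$ have non-zero displacement and the negative terms are distinct entries of $\Z_n$. Hence $h_1$ is a trade of size $|P|=O(n^{0.01}\log n)$. By the choice of the first cut, its only old entries in columns $0,1,\ldots,p-1$ are in the cells $(0,0)$ and $(p,0)$.

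For $\ell\in\{2,3,L\}$, let $d=p/\ell$ and define $h_\ell=h_1+\sigma_\ell$, where
\[
\sigma_\ell=[0,d,p]-[0,0,p]+\sum_{i=0}^{\ell-1}\big([id,0,(i+1)d]-\langle id,d\rangle\big)+\sum_{i=1}^{\ell-1}\big([id,d,id]-\langle id,0\rangle\big).
\]
The terms cancel in pairs in each projection, so $\sigma_\ell$ is balanced. The term $-[0,0,p]$ cancels a new entry of $h_1$. The other $2\ell-1$ negative terms are distinct entries of $\Z_n$ that are not used by $h_1$, and the positive terms have non-zero displacement. Thus $h_\ell$ is a trade and (i) holds. For $\ell=L$, the coordinates of $C_{h_L}$ at $(0,0)$, $(0,d)$, $(d,0)$ and $(d,-d)$ each have absolute value at least $L-1$, which gives (ii).

Now let $\ell=2$ and $d=p/2$. The vectors $C_{\sigma_2}$ and $R_{\sigma_2}$ are equal. They take the values $-1,2,-1$ at $(0,0),(0,d),(0,p)$ and the values $-2,1,1$ at $(d,0),(d,d),(d,-d)$, and are zero elsewhere. Also $R_{\bar\sigma_2}(i,e)=R_{\sigma_2}(-i,-e)$. Since $0<d<p<n/2$, the supports of $C_{\sigma_2}$ and $R_{\bar\sigma_2}$ meet only in $(0,0)$. This proves (iii).
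\end{proof}

The \emph{translate} of a trade in $\Z_n$ by $(\xi,\eta)$ is obtained by moving each entry $(x,y,z)$ to $(x+\xi,y+\eta,z+\xi+\eta)$. It is again a trade, and displacements are preserved. We now assemble translates into a family that gives exact control over a long interval. The set $W$ in the next lemma plays the part that the hole plays in~\cite{AW}.

\begin{lem}\label{l:dial}
Fix $\eps\in(0,1/2)$. Let $n$ be large and let $t$ be an integer with $n^{0.1}\leq t\leq n^{0.9}$. There exist a set $W\subseteq\Z_n$ of size $O(t)$ and a vector $R$ with the following property. For every integer $D$ with $\eps t^2\leq D\leq(1-\eps)t^2$, there is a clean trade $h$ in $\Z_n$ such that
\[
|h|=t,\qquad W(h)\subseteq W,\qquad R_h=R\qquad\text{and}\qquad D(h)=D.
\]
\end{lem}

\begin{proof}
Let $b=|h_L|$ and $\gamma=\|C_{h_L}\|^2$. By \lref{l:trades} we have $b=(2+o(1))L$ and $(1-o(1))b^2\leq\gamma\leq4b^2$. Let $K$ be the union of the sets $V(f)$ for $f\in\{h_1,h_2,h_3,h_L,\bar h_1,\bar h_2\}$, so that $|K|=O(b)$.

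The trade $h$ will be a sum of \emph{pieces}. A piece is a translate of one of these six trades by $(\xi,\eta)$, and we call $\xi$ and $\eta$ its \emph{row anchor} and \emph{column anchor}. We first treat the anchors as variables. Different pieces have different row anchors, and each piece has one or two permitted column anchors. An anchor is \emph{private} if it has no other use. There are three types of piece.
\begin{enumerate}[(a)]
\item There are $2\gamma$ \emph{quartets}, each made of one copy of each of $\bar h_1$, $\bar h_2$, $h_1$ and $h_2$. The copies of $\bar h_1$ and $\bar h_2$ have private column anchors. Let $\xi_1$ and $\xi_2$ be their row anchors. The copies of $h_1$ and $h_2$ have column anchors $\xi_1$ and $\xi_2$, respectively, when the quartet is \emph{on}, and $\xi_2$ and $\xi_1$ when it is \emph{off}.
\item There are $2j$ copies of $h_2$, and $b-j$ copies of each of $h_1$ and $h_3$, where $0\leq j<b$. All have private column anchors. By \lref{l:trades}(i), their total size is $b(|h_1|+|h_3|)+j$.
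\item There are $N$ copies of $h_L$, divided into four \emph{pools}. Each pool has an anchor of its own. A copy uses the anchor of its pool as its column anchor when it is \emph{on}, and a private column anchor when it is \emph{off}.
\end{enumerate}
The pieces of types (a) and (b) have total size $O(b^3)=o(t)$. We can therefore choose $j$, and then $N$, so that the total size of all pieces is exactly $t$. Then $N=(1-o(1))t/b$ tends to infinity, and there are $O(t/b)$ pieces and anchors. Put $\lceil(2N)^{1/2}\rceil+1$ copies in each of pools $2$, $3$ and $4$, and the remaining $N'=(1-o(1))N$ copies in pool $1$.

We claim that the anchors can be given values so that the following sets are pairwise disjoint: the set $K$, the sets $K+\xi$ for all anchors $\xi$, and the sets $K+\xi+\eta$ where $\xi$ is the row anchor and $\eta$ is a permitted column anchor of the same piece. First choose the anchors that are not row anchors, then the row anchors of the copies of $\bar h_1$ and $\bar h_2$, and then the other row anchors. Choosing $\xi$ creates the set $K+\xi$ and at most two sets $(K+\eta)+\xi$, where $\eta$ has already been chosen. These are translates by $\xi$ of disjoint sets, so they are disjoint from each other. They meet an earlier set for only $O(|K|^2t/b)=O(tb)=o(n)$ values of $\xi$. This proves the claim. Let $W$ be the union of all these sets with $K-K$. Then $|W|=O(t)$.

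Choose any quartets and any copies of $h_L$ to be on, and let $h$ be the sum of the pieces. Different pieces occupy different rows, so $h$ is a trade of size $t$. By the claim, $h$ is clean and different pieces have no symbol in common. Hence $W(h)\subseteq W$. Only column anchors depend on our choices, so $R_h$ is a fixed vector $R$. Also $\|S_h\|^2$ is the sum of the corresponding quantities for the pieces, so it is fixed as well.

Let $D_0$ be the value of $D(h)$ when everything is off. Each piece then interacts with at most one other piece, so $D_0=O(b^2\cdot t/b)=o(t^2)$. Turning on a quartet leaves $\|C_h\|^2$ unchanged, and increases $R_h\cdot C_h$ by exactly $1$, by \lref{l:trades}(iii). Turning on $k$ copies in one pool leaves $R_h\cdot C_h$ unchanged, and changes their contribution to $\|C_h\|^2$ from $k\gamma$ to $k^2\gamma$. So if $k_0$ quartets are on, and $k_i$ copies in pool $i$ are on, then
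\[
D(h)=D_0+k_0+2\gamma\sum_{i=1}^4\binom{k_i}2.
\]
Given $D$, write $D-D_0=2\gamma M+k_0$ with $0\leq k_0<2\gamma$. Since $2\gamma\binom{N'}2\geq(1-o(1))t^2$, we have $0\leq M\leq\binom{N'}2$. Take the largest $k_1\leq N'$ with $\binom{k_1}2\leq M$. Then $M-\binom{k_1}2\leq N$. By Gauss' theorem this difference equals $\binom{k_2}2+\binom{k_3}2+\binom{k_4}2$, and necessarily $k_2,k_3,k_4\leq(2N)^{1/2}+1$. These choices give $D(h)=D$.
\end{proof}

Our last construction is for the bottom of the spectrum. A \emph{partial quasigroup with hole $H$} is what remains of a quasigroup with a subquasigroup on $H$ when the products of pairs in $H^2$ are erased. If $P$ is such a structure and $Q'$ is any quasigroup on $H$, then filling the hole with $Q'$ gives a quasigroup. Following~\cite{AW}, we denote it by $Q'\inc P$. Step 1 below is a variant of the product construction in~\cite{DW}. Step 3 is the classical operation of prolongation, which Dr\'apal and Hora~\cite{DH} used to build loops with few associative triples.

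\begin{lem}\label{l:hole}
Let $N$, $m$ and $j$ be integers with $N\equiv7\bmod42$, $N>7$, $1\leq m\leq N/7$ and $0\leq j\leq N$. There is a partial quasigroup $P$ of order $289N+m$, with a hole $H$ of size $m$, such that
\[
a(Q'\inc P)=289N+j+a(Q')
\]
for every quasigroup $Q'$ on $H$.
\end{lem}

\begin{proof}
Let $A=\F_{17}^2$, $A_0=\F_{17}\times\{0\}$ and $\zeta=(0,1)\in A$. Apply the operation $\circ$ of \tref{t:DW}(ii) in each coordinate. Then $(A,\circ)$ is maximally nonassociative, and since $4,8\notin\{2,-1\}$ in $\F_{17}$,
\begin{equation}\label{e:avoid}
\text{if }\ \xi\circ\eta\in\{2\eta-\xi,\,2\xi-\eta\}\ \text{ then }\ \xi=\eta.
\end{equation}
Both $2$ and $3$ are units in $\Z_N$. So for $d\neq0$ the elements $d,-3d,-d,-2d$ are non-zero and distinct, and each non-zero element occurs in this list for exactly four values of $d$. We can therefore choose $c:\Z_N\setminus\{0\}\to A_0$ so that
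\[
\kappa(d)=c(d)+c(-3d)-c(-d)-c(-2d)\neq0\qquad\text{for all }d\neq0.
\]
Indeed, if the values of $c$ are chosen one at a time, then at most four of the $17$ possibilities are forbidden at each step.

\medskip\noindent\emph{Step 1.} Write elements of $\Z_N\times A$ as $x=(x_1,x_2)$, and call $y_1-x_1$ the \emph{difference} of the cell $(x,y)$. Define a quasigroup on $\Z_N\times A$ by
\[
xy=\begin{cases}(x_1,\ x_2\circ y_2)&\text{if }x_1=y_1,\\(3y_1-2x_1,\ x_2+y_2+c(y_1-x_1))&\text{otherwise.}\end{cases}
\]
The first coordinates of $(xy)z$ and $x(yz)$ are $4x_1-6y_1+3z_1$ and $-2x_1-6y_1+9z_1$. They agree only if $x_1=z_1$. In that case put $d=y_1-x_1$. If $d=0$, then the triple is associative only when $x=y=z$. If $d\neq0$, then the cells $(x,y)$, $(xy,z)$, $(y,z)$ and $(x,yz)$ have differences $d,-3d,-d,-2d$, and the second coordinate of $(xy)z-x(yz)$ is $\kappa(d)\neq0$. So there are exactly $289N$ associative triples.

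\medskip\noindent\emph{Step 2.} We create $j$ further associative triples by switching column cycles. Let $\delta_{-2}=\zeta$ and $\delta_4=\zeta+\kappa(-2)$. These are linearly independent over $\F_{17}$. Choose $J\subseteq\Z_N$ of size $j$. For all $i\in J$, $e\in\{-2,4\}$ and $\xi\in\F_{17}\delta_e$, interchange the symbols in row $(i,\xi)$ that lie in columns $(i+e,0)$ and $(i+e,\delta_e)$. This adds $(0,\delta_e)$ to the symbol in the first of these cells and subtracts it from the symbol in the second. The result is a quasigroup.

First coordinates are unaffected, as are cells of difference $0$. So we need only reconsider triples with $x_1=z_1$ and $d\neq0$. If just one of the four cells has changed then the triple is not associative, as $\delta_{-2},\delta_4\notin A_0$. The four differences are distinct, so otherwise exactly two of the cells have changed. They have differences $\lambda d=-2$ and $\lambda'd=4$, where $\lambda,\lambda'\in\{1,-3,-1,-2\}$. Then $d$ is a unit and $N$ divides $\lambda'+2\lambda$. As $N>9$, this forces $\lambda=1$, $\lambda'=-2$ and $d=-2$. The changed cells are thus $(x,y)$ and $(x,yz)$, so $x_1\in J$ and $x_2\in\F_{17}\delta_{-2}\cap\F_{17}\delta_4=\{0\}$. The triple is associative if and only if $\kappa(-2)\pm\delta_{-2}=\pm\delta_4$, where the signs are those of the two changes. This holds precisely when both signs are positive, that is, when $y_2=(yz)_2=0$. Hence there is exactly one new associative triple for each element of $J$. Its cells have differences $-2$, $6$, $2$ and $4$.

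\medskip\noindent\emph{Step 3.} Choose a set $E$ of $m$ elements of $\Z_N$ that are congruent to $1$ modulo $7$, and let $H=\{\infty_e:e\in E\}$ be a set of new elements. No cell with difference in $E$ was changed in Step 2, or is used by any of the $289N+j$ associative triples. For $e\in E$, the cells $(x,x+(e,\zeta))$ contain the symbols $(x_1+3e,2x_2+\zeta+c(e))$. So they include each row, column and symbol exactly once. Replace the symbol in each of these cells by $\infty_e$, and define
\[
x\infty_e=(x_1+3e,\ 2x_2+\zeta+c(e)),\qquad\infty_ey=(y_1+2e,\ 2y_2-\zeta+c(e)).
\]
This gives a partial quasigroup $P$ with hole $H$.

Consider entries \eref{e:config} of $Q'\inc P$, and let $Z$ be the set of variables whose values lie in $H$. There are $289N+j$ solutions with $Z=\emptyset$, and $a(Q')$ solutions in which $Z$ contains all six variables. We must show that there are no others. Since $H$ is a subquasigroup, no position contains exactly two members of $Z$. So in any other solution, $Z$ is a single variable, one of the pairs $\{x,z\}$, $\{u,v\}$, $\{y,w\}$, or the set of variables in one position.

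Modulo $7$, multiplying by an element of $H$ on the left adds $2$ to the first coordinate, and doing so on the right adds $3$. Also, if two elements outside $H$ have their product in $H$, then their cell has difference $1$ modulo $7$. In ten of the thirteen cases these rules give two incompatible congruences modulo $7$, as follows.
\[
\begin{array}{|c|l|l|}
\hline
Z&\multicolumn{2}{c|}{\text{congruences}}\\
\hline
\{x\}&w_1\equiv3z_1-2y_1-4&w_1\equiv3z_1-2y_1+2\\
\{y\}&w_1\equiv3z_1-2x_1-6&w_1\equiv3z_1-2x_1+6\\
\{z\}&w_1\equiv3y_1-2x_1+3&w_1\equiv3y_1-2x_1+9\\
\{w\}&v_1\equiv3(3y_1-2x_1+1)-2y_1\equiv x_1+3&v_1\equiv x_1+1\\
\{u,v\}&w_1\equiv x_1+4&w_1\equiv x_1+3\\
\{y,w\}&v_1\equiv x_1+6&v_1\equiv x_1+1\\
\{x,y,u\}&w_1\equiv z_1+2&w_1\equiv z_1+4\\
\{u,z,w\}&v_1\equiv x_1+4&v_1\equiv x_1+1\\
\{y,z,v\}&w_1\equiv x_1+6&w_1\equiv x_1+3\\
\{x,v,w\}&z_1\equiv y_1+3&z_1\equiv y_1+1\\
\hline
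\end{array}
\]

Suppose that $Z=\{x,z\}$, with $x=\infty_e$ and $z=\infty_f$. The two expressions for $w_2$ give
\[
4y_2-\zeta+2c(e)+c(f)=4y_2+\zeta+c(e)+2c(f).
\]
This is impossible, since $2\zeta\notin A_0$.

Suppose that $Z=\{u\}$, with $u=\infty_e$, so that $y=x+(e,\zeta)$. The two expressions for $w_1$ give $z_1+2e=9z_1-8y_1+2e$. Hence $z_1=y_1$ and $v=(y_1,y_2\circ z_2)$. The two expressions for $w_2$ now give $2z_2-\zeta+c(e)=y_2-\zeta+(y_2\circ z_2)+c(e)$. By \eref{e:avoid} we have $y=z=v$. But then $w=xy\in H$, a contradiction.

Finally, suppose that $Z=\{v\}$, with $v=\infty_e$, so that $z=y+(e,\zeta)$. The two expressions for $w_1$ give $4x_1-3y_1+3e=x_1+3e$. Hence $x_1=y_1$ and $u=(y_1,x_2\circ y_2)$. The two expressions for $w_2$ give $(x_2\circ y_2)+y_2+\zeta+c(e)=2x_2+\zeta+c(e)$. By \eref{e:avoid} we have $x=y=u$. But then $w=yz\in H$, again a contradiction.
\end{proof}

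\section{Main results}\label{s:main}

We prove \tref{t:bands} first, because it is used in the proof of \tref{t:main}.

\subsection{Proof of \tref{t:bands}}

\begin{proof}[Proof of \tref{t:bands}]
Let $Q$ have order $n$, with $a(Q)\geq n^3-9n^{3/2}$. If $Q$ is a group then take $t=D=0$. Otherwise, by \tref{t:rich}, we have $Q=G+h$ for a group $G$ and a trade $h$ of size $t<3n^{1/2}$. Part (i) now follows from \lref{l:upper}. For (ii), apply the last statement of \lref{l:formula} to the trade given by \lref{l:dial}.
\end{proof}

\subsection{Proof of \tref{t:main}}

Say that a real interval is \emph{covered} if all of its integers belong to $\A(n)$. We cover four overlapping intervals, working down from the top of the spectrum, and then count the gaps.

\subsubsection{Large and intermediate values}

\begin{lem}\label{l:top}
For fixed $\eps>0$ and large $n$, the interval $[n^3-n^{1.9},\,n^3-(8+\eps)n^{3/2}]$ is covered.
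\end{lem}

\begin{proof}
Choose $\delta\in(0,1/2)$ with $8(1-2\delta)^{-1/2}<8+\eps$. Let $t_0=\lceil2n^{1/2}(1-2\delta)^{-1/2}\rceil$ and $t_1=\lfloor n^{0.9}\rfloor$. For $t_0\leq t\leq t_1$, \tref{t:bands}(ii) shows that $n^3-s\in\A(n)$ for every integer $s$ in
\[
[4nt-(1-\delta)t^2,\ 4nt-\delta t^2].
\]
Since $(1-2\delta)t^2\geq4n$, the left endpoint for $t+1$ is at most the right endpoint for $t$. So the union of these intervals contains $[4nt_0,\,4nt_1-\delta t_1^2]$, which contains $[(8+\eps)n^{3/2},\,n^{1.9}]$.
\end{proof}

For the next two lemmas put $t=\lfloor n^{0.8}\rfloor$, and take $W$ and $R$ from \lref{l:dial} with $\eps=1/4$. We make coarse changes away from $W$, and correct the error inside $W$.

\begin{lem}\label{l:pack}
For large $n$, the interval $[n^3-n^{2.7},\,n^3-n^{1.9}]$ is covered.
\end{lem}

\begin{proof}
Let $h_1$ be as in \lref{l:trades}, and let $K=V(h_1)$. Both $|h_1|$ and $|K|$ are at most $n^{0.02}$, so $|K||W|=o(n)$. Choose $\lfloor n^{0.98}/4\rfloor$ values of $\eta$ for which $K+\eta$ avoids $W$. For each of them, there are at least $n/2$ values of $\xi$ for which $K+\xi$ and $K+\xi+\eta$ both avoid $W$. A given translate of $h_1$ shares a cell with the translate by $(\xi,\eta)$ for at most $|h_1|^2$ pairs $(\xi,\eta)$. We can therefore greedily select $M\geq n^{1.9}$ of our pairs so that no two of the corresponding translates share a cell. For $0\leq i\leq M$, let $Q_i$ be the quasigroup obtained by adding the first $i$ of these translates to $\Z_n$.

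The cells in which $Q_M$ differs from $\Z_n$ lie in at most $n/4$ columns. Let $(x,y)$ be one of these cells. For at least $n/4$ values of $z$, none of the cells $(xy,z)$, $(y,z)$ and $(x,yz)$ has changed. For such $z$ we have $(xy)z=xy+z\neq x+y+z=x(yz)$. Hence $a(Q_M)\leq n^3-n^{2.9}/4$.

By \lref{l:basic}(ii) and \lref{l:formula}, each trade $h$ from \lref{l:dial} satisfies $a(Q_i+h)=a(Q_i)-4nt+D(h)$. So the interval
\[
[a(Q_i)-4nt+t^2/4,\ a(Q_i)-4nt+3t^2/4]
\]
is covered for each $i$. By \lref{l:basic}(i) we have $|a(Q_{i+1})-a(Q_i)|\leq4n^{1.02}<t^2/2$, so consecutive intervals overlap. Their union thus contains $[a(Q_M),\,n^3-4nt]$, which suffices.
\end{proof}

\begin{lem}\label{l:middle}
For large $n$, the interval $[n^{2.7},\,n^3-n^{2.7}]$ is covered.
\end{lem}

\begin{proof}
For a permutation $\alpha$ that fixes $W$ pointwise, put $F(\alpha)=a(Q_\alpha)+R\cdot\omega_\alpha$. By \lref{l:formula} and \lref{l:dial}, the interval
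\begin{equation}\label{e:window}
[F(\alpha)+t^2/4,\ F(\alpha)+3t^2/4]
\end{equation}
is covered. The absolute values of the coordinates of $R$ sum to $2t$, and $0\leq\omega_\alpha\leq4n$, so $|R\cdot\omega_\alpha|\leq8nt$. Changing $\alpha$ at three points changes each coordinate of $\omega_\alpha$ by $O(1)$, and so changes $R\cdot\omega_\alpha$ by $O(t)$.

Let $k=\lfloor n^{0.55}\rfloor$. Since $|W|=o(n)$, we can choose $2k$ disjoint \emph{blocks} of the form $\{z,z+1,z+2\}$ that avoid $W$. Let $\{y_1,-y_1\},\ldots,\{y_M,-y_M\}$ be all the two-element sets of this form that avoid both $W$ and the blocks. Then $n-2M=O(t)$. For $0\leq i\leq k$ and $0\leq j\leq M$, let $\alpha_{ij}$ be the product of the following disjoint transpositions:
\begin{itemize}
\item $(z,\,z+1)$ in each of the first $k+i$ blocks,
\item $(z,\,z+2)$ in each of the other $k-i$ blocks,
\item $(y_\ell,\,-y_\ell)$ for $1\leq\ell\leq j$.
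\end{itemize}
This permutation has $n-4k-2j$ fixed points. The blocks contribute $k+i$ to each of $m_{\alpha_{ij}}(\pm1)$ and $k-i$ to each of $m_{\alpha_{ij}}(\pm2)$. The remaining transpositions contribute at most $2$ to any $m_{\alpha_{ij}}(d)$, since $-2y=d$ has at most two solutions. Writing $F_{ij}=F(\alpha_{ij})$, we deduce from \eref{e:isotope} that
\begin{equation}\label{e:Fij}
F_{ij}=n(n-4k-2j)^2+4n(k^2+i^2)+O(n^2).
\end{equation}

Increasing $i$ by $1$ changes the permutation at three points. It alters only the four numbers $m_{\alpha_{ij}}(\pm1)$ and $m_{\alpha_{ij}}(\pm2)$, each of which is $O(k)$ and changes by $1$. Hence $|F_{i+1,j}-F_{ij}|=O(nk+t)=o(t^2)$. So for fixed $j$ the intervals \eref{e:window} overlap consecutively, and $[F_{0j}+t^2,\,F_{kj}]$ is covered. By \eref{e:Fij}, this interval has length $(4+o(1))n^{2.1}$, and its endpoints move by $O(n^2)$ when $j$ increases by $1$. So these intervals also overlap consecutively, and $[F_{0M}+t^2,\,F_{k0}]$ is covered. Finally, \eref{e:Fij} gives $F_{0M}=O(n^{2.6})$ and $F_{k0}=n^3-O(n^{2.55})$.
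\end{proof}

\subsubsection{Small values}

\begin{lem}\label{l:bottom}
For large $n$, the interval $[n,\,n^{2.7}]$ is covered.
\end{lem}

\begin{proof}
Call a positive integer $m$ \emph{admissible} if $m\leq n/2024$ and $m\equiv n-2023\bmod12138$. Here $2023=289\cdot7$ and $12138=289\cdot42$. For admissible $m$, the integer $N=(n-m)/289$ satisfies $N\equiv7\bmod42$, $N\geq7m$ and $N\geq n/290$. So \lref{l:hole} shows that
\begin{equation}\label{e:paste}
n-m+j+k\in\A(n)\qquad\text{whenever }k\in\A(m)\text{ and }0\leq j\leq n/290.
\end{equation}

Let $e$ be an integer with $0\leq e\leq n^{2.7}$. We show that $n+e\in\A(n)$. First suppose that $e\leq n/290$. Since $12138\equiv2\bmod4$, there is an admissible $m>110$ with $m\not\equiv2\bmod4$. By \tref{t:DW}(i), we may take $k=m$ and $j=e$ in \eref{e:paste}.

Now suppose that $e>n/290$. Then $e^{0.35}$ tends to infinity with $n$ and is at most $n^{0.945}$. So there is an admissible $m$ with $|m-e^{0.35}|\leq12138$. We have $m+e=(1+o(1))m^{20/7}$, and $2.7<20/7<3$. Hence $m+e\in\A(m)$, by \lref{l:middle} applied to the order $m$. Take $k=m+e$ and $j=0$ in \eref{e:paste}.
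\end{proof}

\subsubsection{The gaps}

\begin{proof}[Proof of \tref{t:main}]
Fix $\eps\in(0,1/2)$ and let $n$ be large. By Lemmas~\ref{l:top}--\ref{l:bottom}, the interval $[n,\,n^3-(8+\eps)n^{3/2}]$ is covered.

Let $T=\lfloor(2-\eps)n^{1/2}\rfloor$. For $1\leq t\leq T$, put
\[
B_t=\{n^3-4nt+D:D\in\Z,\ 0\leq D<4n\}.
\]
These sets partition the integers from $n^3-4nT$ to $n^3-1$. Suppose that $k\in B_t\cap\A(n)$. By \tref{t:bands}(i), we have $k=n^3-4nt'+D'$, where $0\leq D'\leq(t')^2+O(n^{5/6})\leq10n$. It follows that $t\leq t'\leq t+2$. Hence $D'\leq(2-\eps)^2n+o(n)<4n-1$, and so $t'=t$. This shows that the largest element of $B_t$ is not in $\A(n)$, and that
\[
|B_t\cap\A(n)|\leq t^2+O(n^{5/6}).
\]
Taking $t=T$, we find an integer equal to $n^3-(8-4\eps+o(1))n^{3/2}$ that is not in $\A(n)$. As $\eps$ is arbitrary, the first assertion of the theorem follows.

By \tref{t:bands}(ii), we also have $|B_t\cap\A(n)|\geq(1-2\eps)t^2-1$ for $n^{0.1}\leq t\leq T$. The sets $B_t$ with $t<n^{0.1}$ contain $O(n^{1.1})$ integers in total. There are $O(\eps n^{3/2})$ integers between $n^3-(8+\eps)n^{3/2}$ and $n^3-4nT$, and $n-1$ positive integers below $n$. Therefore
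\[
n^3-|\A(n)|=\sum_{t=1}^{T}(4n-t^2)+O(\eps n^{3/2})=\left(8-\tfrac83+O(\eps)\right)n^{3/2},
\]
with absolute implied constants. This proves the second assertion.
\end{proof}

\subsection{Proof of \tref{t:Kq}}

\begin{proof}[Proof of \tref{t:Kq}]
By definition, $n\in\K(q)$ if and only if $qn^3\in\A(n)$. Now $qn^3$ is an integer exactly when $b$ divides $n^3$. Comparing the exponents of each prime shows that this happens exactly when $k$ divides $n$. If $q=1$, then groups show that $\K(q)$ contains every positive integer. If $q<1$, then $n\leq qn^3\leq n^3-9n^{3/2}$ for all large $n$. So every large multiple of $k$ belongs to $\K(q)$, by \tref{t:main}.
\end{proof}

\end{document}
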